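\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\setlist[enumerate]{label=\arabic*.}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\newtheorem{exmp}[defin]{Example}
\theoremstyle{plain}
\newtheorem{theor}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cov}{\twoheadrightarrow}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\sh}{\mathbf{a}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Nat}{\mathrm{Nat}}
\DeclareMathOperator*{\colim}{colim}

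\title{On the internal logic of locally cartesian closed exact completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18E08; 18D15; 18B15; 18B25; 03G30}
\keywords{Exact completion, local cartesian closure, presentation axiom, dependent choice, embedding theorem.}

\begin{document}

\begin{abstract}
We prove that every small locally cartesian closed pretopos embeds,
with its dependent products, sums and quotients,
fully in a Grothendieck topos satisfying the presentation axiom,
and conservatively in one which is an ex/lex completion.
If it has countable coproducts, the embeddings can be made to preserve them,
and hence the natural numbers, if and only if it satisfies dependent choice.
Thus the presentation axiom is conservative over extensional type theory with quotients
when there are no natural numbers,
and in the presence of countable coproducts its consequences are exactly those of dependent choice.
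The construction also strengthens Barr's embedding theorem.
Finally, we answer two questions of Emmenegger on fullness and on uniqueness of identity proofs.
\end{abstract}

\maketitle

The exact completion of a category with finite limits satisfies a weak form of choice,
the presentation axiom of Blass and Aczel~\cite{Blass,Aczel},
which is also the choice principle in Palmgren's theory of Bishop's sets~\cite{Palmgren}.
Carboni and Rosolini~\cite{CR} and Emmenegger~\cite{Emm} have determined
when an exact completion is locally cartesian closed.
We address the converse problem:
which locally cartesian closed pretoposes occur inside such completions,
and what does the presentation axiom add to their internal logic?
The answer, in Theorem~\ref{thm:main}, is that every small one occurs,
and that dependent choice is the only obstruction to preserving countable coproducts as well.
After the preliminaries, Section~\ref{sec:topos} constructs a topos with the presentation axiom
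and Section~\ref{sec:emb} proves a general embedding theorem, Theorem~\ref{thm:emb}.
Section~\ref{sec:lcc} derives the main theorem and its logical consequences.
Section~\ref{sec:earlier} compares these results with earlier work
and settles two questions raised in~\cite{Emm}.
What remains open is stated in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Projective covers and the presentation axiom}

We work in ZFC.
Regular epis are called \emph{covers} and are written $\cov$.
An object $P$ is \emph{projective} if every arrow $P\to X$ lifts along every cover of $X$.
A \emph{projective cover} of an exact category $\F$ is a full subcategory $\C$ of projective objects
such that each object of $\F$ is covered by an object of $\C$.
In this situation $\C$ has weak finite limits and $\F$ is its exact completion~\cite[Theorem 16]{CV}.
If $\C$ has finite limits, then they are computed as in $\F$,
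and $\F$ is called an \emph{ex/lex completion}.

\begin{defin}\label{def:pax}
An exact category satisfies the \emph{presentation axiom}
if it has a projective cover which is closed under binary products and pullbacks.
\end{defin}

These closure properties are the ones under which the criterion of Carboni and Rosolini
is shown to be valid in~\cite[Theorems 4.13 and 4.17]{Emm}.
They also make the statement ``every set is a quotient of a projective set'' true internally.
Indeed, given $X\to I$, take covers $P\cov I$ and $Q\cov P\times_I X$ with $P,Q$ in $\C$.
Then $P'\times_P Q$ is projective for every $P'\to P$ in $\C$,
so the fibres of $Q\to P$ are projective in the internal logic;
see~\cite[Section 3]{vdB}.
The existence of enough projectives is a weaker, purely external, property.

\begin{rem}\label{rem:slice}
Let $\F$ be a Grothendieck topos with a projective cover $\C$ as in Definition~\ref{def:pax},
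and let $P\cov 1$ with $P$ in $\C$.
Then $\C/P$ has finite limits and is a projective cover of $\F/P$.
So the Grothendieck topos $\F/P$ is an ex/lex completion.
The pullback functor $\F\to\F/P$ is conservative
and preserves limits, colimits and dependent products.
\end{rem}

\subsection{Dependent choice}

A \emph{$\Pi$-pretopos} is a locally cartesian closed pretopos.
A \emph{morphism} of $\Pi$-pretoposes is a functor preserving
finite limits, finite coproducts, covers and dependent products.
It then preserves quotients of equivalence relations and interpretations of first-order formulas.
We shall often use that a conservative functor between regular categories,
preserving finite limits and covers, also reflects covers.

Suppose that a $\Pi$-pretopos has a natural numbers object $N$.
For $r_1,r_2\colon R\to X$, put
\[
\Seq(R)=\{\rho\in R^N\mid \forall n\ \ r_2\rho(n)=r_1\rho(n+1)\}.
\]
\emph{Dependent choice} holds if, whenever $r_1$ is a cover,
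so is the arrow $\Seq(R)\to X$ given by $\rho\mapsto r_1\rho(0)$.

Let $\kappa$ be an infinite regular cardinal.
``$\kappa$-small'' means of cardinality less than $\kappa$.

\begin{defin}
A regular category with $\kappa$-small limits is \emph{$\kappa$-replete} if the following holds.
Let $\gamma<\kappa$ and let $(X_\alpha)_{\alpha\le\gamma}$ be a tower
in which each $X_{\alpha+1}\to X_\alpha$ is a cover
and $X_\alpha=\lim_{\beta<\alpha}X_\beta$ at limit ordinals.
Then $X_\gamma\to X_0$ is a cover.
\end{defin}

This is the condition used by Makkai in~\cite{Makkai}.
Every regular category is $\omega$-replete.
For $\kappa=\omega_1$ it is enough to consider $\gamma=\omega$,
by induction on $\gamma$ using cofinal sequences.
Thus an $\omega_1$-replete Grothendieck topos is a \emph{replete} topos
in the sense of Bhatt and Scholze~\cite{BS}.
The next lemma collects standard facts.

\begin{lem}\label{lem:dc}\leavevmode
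\begin{enumerate}
\item An exact category with enough projectives and $\kappa$-small limits is $\kappa$-replete.
\item A $\Pi$-pretopos with enough projectives and a natural numbers object satisfies dependent choice.
\item In a $\Pi$-pretopos with countable coproducts, these are disjoint and stable,
there are countable limits, and $N=\coprod_\omega 1$ is a natural numbers object.
Dependent choice holds if and only if the category is $\omega_1$-replete.
\end{enumerate}
\end{lem}

\begin{proof}
1. A cover $P\cov X_0$ with $P$ projective lifts to $X_\gamma$ by transfinite recursion.

2. Take $p\colon P\cov X$ with $P$ projective,
and choose $s\colon P\to R$ and $t\colon P\to P$ with $r_1s=p$ and $pt=r_2s$.
Then $x\mapsto(n\mapsto st^nx)$ is a lift of $p$ to $\Seq(R)$.

3. Coproducts are stable since pullback functors are left adjoints,
and disjoint since binary ones are.
It follows that $N$ is a natural numbers object,
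and that $\prod_nX_n$ is the dependent product of $\coprod_nX_n\to N$ along $N\to1$.
The object $\Seq(R)$ is the limit of the tower
$X\leftarrow R\leftarrow R\times_XR\leftarrow\cdots$,
whose arrows are pullbacks of $r_1$.
So repleteness implies dependent choice.
Conversely, given a tower of covers $(X_n)_{n<\omega}$,
let $X=\coprod_nX_n$ and $R=\coprod_nX_{n+1}$,
with $r_1$ given by the tower and $r_2$ the inclusion.
The pullback of $\Seq(R)\to X$ to $X_0$ is $\lim_nX_n\to X_0$.
\end{proof}

\subsection{Diagrams and conditions}\label{ssec:diag}

From here to Theorem~\ref{thm:emb} we fix $\kappa$
and a small $\kappa$-replete regular category $\E$
with $\kappa$-small limits and with disjoint and stable $\kappa$-small coproducts.

A \emph{diagram} is a directed graph, possibly with parallel edges,
whose vertices are labelled by objects of $\E$
and whose edges are labelled by arrows between the labels of their endpoints.
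Morphisms of diagrams are graph morphisms preserving labels.
The \emph{size} of a diagram is the number of its vertices and edges.
We write $[K]$ for the limit in $\E$ of a $\kappa$-small diagram $K$.
The assignment $K\mapsto[K]$ is contravariant,
and it turns pushouts, and unions of chains of length less than $\kappa$, into limits.

For an arbitrary diagram $A$ and an object $X$ of $\E$, let
\[
A(X)=\colim_{K\subseteq A}\ \E([K],X),
\]
where $K$ ranges over the $\kappa$-small subdiagrams of $A$.
This is a $\kappa$-filtered colimit, and it is covariant in $A$ and in $X$.
A vertex of $A$ labelled $X$ determines an element of $A(X)$, which we call its \emph{value}.
Distinct vertices can have the same value:
this happens, for instance, when they are joined by an edge labelled by an identity.

A \emph{condition} on $A$ is an element $b$ of the Boolean algebra $A(2)$, where $2=1+1$.
For all sufficiently large $K$ it is represented by a complemented subobject $[K]_b$ of $[K]$.
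We put
\[
A_b(X)=\colim_{K}\ \E([K]_b,X).
\]
Equivalently, $A_b(X)$ is the fibre over $b$ of $A(X+1)\to A(2)$.
If $u\colon A\to B$ is a morphism and $c$ is a condition on $B$ with $c\le u(b)$,
there is a restriction map $A_b(X)\to B_c(X)$, functorial in the evident sense.

\section{A topos with the presentation axiom}\label{sec:topos}

The site of our topos consists of diagrams equipped with liftings along covers.

\begin{defin}
A \emph{covering extension} is an inclusion $K\subseteq L$ of $\kappa$-small diagrams
such that $K$ is non-empty and $[L]\to[K]$ is a cover.
Fix a set $J$ containing one covering extension from each isomorphism class.
A \emph{problem} in a diagram $A$ consists of an extension $K\subseteq L$ in $J$
and a morphism $k\colon K\to A$.
A \emph{solution} is a morphism $L\to A$ extending $k$.

A diagram is \emph{partially resolved} if solutions have been chosen for some of its problems,
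and \emph{resolved} if they have been chosen for all of them.
A morphism $u$ is \emph{strict} if, whenever $l$ is the chosen solution of $k$,
the morphism $ul$ is the chosen solution of $uk$.
\end{defin}

Note that the empty diagram is resolved.
Let $\lambda=2^{\kappa+|\E|}$, where $|\E|$ is the number of arrows of $\E$.
Then $\lambda^{<\kappa}=\lambda$,
so a diagram of size at most $\lambda$ has at most $\lambda$ problems.
The following lemma is the only place in the construction where repleteness is used.

\begin{lem}\label{lem:free}
Every partially resolved diagram $D$ has a strict inclusion into a resolved diagram $D^*$
with the following properties.
\begin{enumerate}
\item Every strict morphism from $D$ to a resolved diagram extends uniquely to a strict morphism on $D^*$.
\item Every $\kappa$-small subdiagram of $D^*$ is contained in a $\kappa$-small subdiagram $M$
such that $[M]\to[M\cap D]$ is a cover.
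\item The map $D(X)\to D^*(X)$ is injective for every $X$.
\item If $D$ has size at most $\lambda$, so has $D^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D_0=D$.
To obtain $D_{\alpha+1}$ from $D_\alpha$, consider each problem $(K\subseteq L,k)$ in $D_\alpha$
that has no chosen solution yet.
Glue a new copy of $L$ along $k$, and choose this copy as the solution.
We call these copies \emph{cells}.
Take unions at limit ordinals, and let $D^*=D_\kappa$.
By regularity every problem in $D^*$ lies in some $D_\alpha$ with $\alpha<\kappa$,
so $D^*$ is resolved.
Properties 1 and 4 follow by induction on $\alpha$.

Say that a subdiagram $M$ of $D^*$ is \emph{closed} if,
whenever it contains a vertex or an edge created by a cell,
it contains the whole image of that cell, including $k(K)$.
Unions of closed subdiagrams are closed.
By induction on $\alpha$ and regularity of $\kappa$,
each vertex or edge of $D_\alpha$ lies in a $\kappa$-small closed subdiagram.
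Hence so does every $\kappa$-small subdiagram of $D^*$.

Let $M$ be $\kappa$-small and closed.
Well-order the cells that create some element of $M$, compatibly with the stage at which they were glued.
Then $M$ is obtained from $M\cap D$ by gluing these cells one at a time,
in fewer than $\kappa$ steps.
Taking limits gives a tower from $[M]$ down to $[M\cap D]$ which is continuous at limit ordinals.
Each of its successor steps is a pullback of a cover $[L]\cov[K]$.
By $\kappa$-repleteness, $[M]\to[M\cap D]$ is a cover.
This proves 2.

For 3, suppose that two arrows $[K]\to X$, with $K\subseteq D$,
become equal on $[M]$ for some $M\subseteq D^*$ containing $K$.
We may take $M$ as in 2, and then they are already equal on $[M\cap D]$.
\end{proof}

\begin{lem}\label{lem:colim}
The category of non-empty resolved diagrams of size at most $\lambda$ and strict morphisms
has binary coproducts and pushouts.
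\end{lem}

\begin{proof}
Resolved diagrams are the models of an essentially algebraic theory with operations of arity less than $\kappa$.
There are sorts of vertices and of edges for each label, total operations giving endpoints,
and partial operations giving the chosen solutions.
The domains of the latter are defined by equations between endpoints.
So the category of all resolved diagrams is locally presentable~\cite[Theorem 3.36]{AR},
and in particular cocomplete.
A coproduct or pushout is generated under the operations by the images of the given diagrams.
It is therefore non-empty and of size at most $\lambda$ when they are.
\end{proof}

\begin{defin}
A \emph{stage} is a pair $(A,b)$,
where $A$ is a non-empty resolved diagram of size at most $\lambda$ and $b$ is a condition on $A$.
An arrow $(B,c)\to(A,b)$ is a strict morphism $u\colon A\to B$ such that $c\le u(b)$.
We denote the essentially small category of stages by $\St$.

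A \emph{partition} of $(A,b)$ is a $\kappa$-small family of arrows $(A,b_i)\to(A,b)$,
each given by the identity of $A$, such that,
for some $\kappa$-small $K\subseteq A$,
the object $[K]_b$ is the coproduct of its subobjects $[K]_{b_i}$.
\end{defin}

The category $\St$ has binary products and pullbacks:
take the coproduct or pushout of Lemma~\ref{lem:colim},
with the meet of the images of the two conditions.

The defining property of a partition persists when $K$ is enlarged, because coproducts are stable.
For the same reason, the pullback of a partition along $u\colon(B,c)\to(A,b)$,
namely the family of stages $(B,c\wedge u(b_i))$, is a partition.
Partitions compose, because fewer than $\kappa$ subdiagrams $K$ have a $\kappa$-small union.
Hence the sieves that contain a partition form a Grothendieck topology on $\St$.
We write $\F$ for the topos of sheaves, $\yo$ for the Yoneda embedding and $\sh$ for sheafification.

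The members of a partition are monic.
Two distinct members intersect in $(A,0)$, and the empty family is a partition of $(A,0)$.
It follows that a presheaf $F$ is a sheaf if and only if
\begin{equation}\label{eq:sheaf}
F(A,b)\longrightarrow\prod_iF(A,b_i)
\end{equation}
is bijective for every partition.

\begin{prop}\label{prop:pax}
The topos $\F$ satisfies the presentation axiom.
\end{prop}

\begin{proof}
An epi of sheaves $F\to G$ is locally surjective.
So an element of $G(A,b)$ has preimages on the members of some partition,
and these preimages glue by~\eqref{eq:sheaf}.
Thus epis are surjective at every stage, and each sheaf $\sh\yo S$ is projective.
Coproducts of such sheaves are projective and cover every sheaf,
so they form a projective cover $\C$.

Since $\sh$ preserves finite limits, $\St$ has binary products and coproducts in $\F$ are stable,
$\C$ is closed under binary products.
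Consider next a cospan $P\to R\leftarrow P'$ in $\C$, where $R=\sh(\coprod_j\yo R_j)$.
By stability of coproducts, we may assume that $P=\sh\yo S$ and $P'=\sh\yo S'$.
The arrow $P\to R$ is an element of $R(S)$.
So there is a partition $(S_i)_i$ of $S$ on whose members it comes from the presheaf $\coprod_j\yo R_j$.
Moreover $\sh\yo S\cong\coprod_i\sh\yo S_i$ by~\eqref{eq:sheaf}.
The same applies to $P'$.
We may thus assume that the cospan is the sheafification of a cospan of presheaves
$\yo S\to\coprod_j\yo R_j\leftarrow\yo S'$.
The pullback of the latter is empty or representable, because $\St$ has pullbacks.
Hence $P\times_RP'$ is in $\C$.
\end{proof}

\section{The embedding}\label{sec:emb}

For an object $X$ of $\E$ define a presheaf $HX$ on $\St$ by
\[
HX(A,b)=A_b(X).
\]

\begin{lem}\label{lem:exact}
Each $HX$ is a sheaf.
The functor $H\colon\E\to\F$ preserves $\kappa$-small limits, covers and $\kappa$-small coproducts.
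\end{lem}

\begin{proof}
In the category of sets, $\kappa$-small limits commute with $\kappa$-filtered colimits.
This shows that $H$ preserves $\kappa$-small limits.
It also shows that~\eqref{eq:sheaf} is bijective for $HX$,
since $[K]_b=\coprod_i[K]_{b_i}$ for all large $K$.

Let $Y\cov X$ be a cover, and let $x\colon[K]_b\to X$ represent an element of $HX(A,b)$,
with $K$ non-empty.
Consider the cover
\[
Z=([K]_b\times_XY)+[K]_{\neg b}\ \cov\ [K].
\]
Let $L$ consist of $K$, a new vertex labelled $Z$,
and an edge from it to each vertex of $K$,
labelled by the corresponding component of $Z\to[K]$.
Then $[L]\cong Z$, so $K\subseteq L$ is a covering extension,
and the inclusion $K\subseteq A$ extends to $L\to A$.
Its image $M$ comes with an arrow $[M]\to Z$ over $[K]$.
The restriction of this arrow to $[M]_b$ gives a lift of $x$ to $HY(A,b)$.

Finally, let $X=\coprod_iX_i$ be a $\kappa$-small coproduct.
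An element of $HX(A,b)$ determines a partition on whose $i$th member it lies in $HX_i$.
So the monos $HX_i\to HX$ are jointly epic.
Their pairwise intersections are $H0$.
This sheaf is initial, since $H0(A,b)$ is inhabited only when $b=0$.
Hence $HX\cong\coprod_iHX_i$.
\end{proof}

Fullness and preservation of dependent products are two instances of one computation.
Let $A$ be a resolved diagram of size at most $\lambda$, \emph{possibly empty},
and let $b$ be a condition on $A$.
Write $\yo(A,b)$ for the presheaf whose elements at $(B,c)$
are the strict morphisms $u\colon A\to B$ with $c\le u(b)$.
Let $f\colon X\to Z$ be an arrow of $\E$ and let $z\in A_b(Z)$.
The element $z$ determines an arrow $\yo(A,b)\to HZ$, and we put
\[
\Phi=\yo(A,b)\times_{HZ}HX,
\qquad
T(Y)=\colim_{K\subseteq A}\ \E([K]_b\times_ZX,\,Y).
\]
An element of $\Phi(B,c)$ is a pair $(u,x)$ with $x\in B_c(X)$ such that $fx$ is the restriction of $z$.
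Given $K$, such a pair defines an arrow $[M]_c\to[K]_b\times_ZX$ for all large $M\subseteq B$.
Composition with these arrows gives a map
\[
\theta\colon T(Y)\longrightarrow\Nat(\Phi,HY),
\]
natural in $Y$.

\begin{prop}\label{prop:key}
The map $\theta$ is bijective.
\end{prop}

\begin{proof}
Fix a $\kappa$-small $K_0\subseteq A$ on which $b$ and $z$ are represented.
Let
\[
X'=[K_0]_b\times_ZX,\qquad W=X'+[K_0],
\]
and let $g\colon W\to[K_0]$ be the projection on the first summand and the identity on the second.
Form $A'$ by adding to $A$ a vertex $\xi$ labelled $W$
and an edge from $\xi$ to each vertex of $K_0$,
labelled by the corresponding component of $g$.
The value of $\xi$ determines a condition $b'\le b$ on $A'$, stating that it lies in $X'$.
It also determines an element $x'\in A'_{b'}(X)$, by projection from $X'$.
If $K_0\subseteq K\subseteq A$ and $K'$ consists of $K$ and the new vertex and edges,
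then $[K']=[K]\times_{[K_0]}W$ and $[K']_{b'}=[K]_b\times_ZX$.
Therefore
\[
T(Y)=A'_{b'}(Y).
\]
Regard $A'$ as partially resolved by the solutions chosen in $A$,
and write $A^\sharp=(A')^*$ for its completion from Lemma~\ref{lem:free}.
Then $(A^\sharp,b')$ is a stage.
The inclusion of $A$ and the element $x'$ form an element $\varphi\in\Phi(A^\sharp,b')$.
For $t\in T(Y)$, the element $\theta(t)(\varphi)$ is the image of $t$ in $A^\sharp_{b'}(Y)$.
So $\theta$ is injective, by Lemma~\ref{lem:free}.3 applied to $Y+1$.
We prove surjectivity in two steps.

\smallskip
\emph{Step 1: every element of $\Phi$ is a restriction of $\varphi$.}
Let $(u,x)\in\Phi(B,c)$.
Choose a non-empty $\kappa$-small $M\subseteq B$ containing $u(K_0)$,
large enough that $(u,x)$ defines an arrow $[M]_c\to X'$.
On $[M]_{\neg c}$ consider instead the arrow to $[K_0]$ induced by $u$.
Together they give $m\colon[M]\to W$ such that $gm$ is the arrow $[M]\to[K_0]$ induced by $u$.

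Form $L$ by adding to $M$ the following:
\begin{itemize}
\item a vertex $\mu$ labelled $[M]$, with an edge to each vertex of $M$ labelled by the limit projection;
\item a vertex $\xi$ labelled $W$, with an edge from $\mu$ to $\xi$ labelled $m$;
\item for each vertex $k$ of $K_0$, an edge from $\xi$ to $u(k)$
labelled by the component of $g$ at $k$.
\end{itemize}
Every cone over $M$ extends uniquely to $L$, so $M\subseteq L$ is a covering extension.
Hence $M\subseteq B$ extends to $L\to B$.
The images of $\xi$ and of its outgoing edges extend $u$ to a morphism $A'\to B$,
which sends $\xi$ to a vertex with value $m$.
This morphism is strict because $u$ is.
So it extends to a strict morphism $v\colon A^\sharp\to B$.
By the definition of $m$, we have $v(b')=c$ and $v(x')=x$.
Thus $(u,x)$ is the restriction of $\varphi$ along $v\colon(B,c)\to(A^\sharp,b')$.

\smallskip
\emph{Step 2: for every $\sigma\colon\Phi\to HY$, the element $y=\sigma(\varphi)$ comes from $T(Y)$.}
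Let $D$ consist of two copies of $A^\sharp$ glued along $A$,
together with one further edge $e$, labelled $\mathrm{id}_W$,
from the first copy of $\xi$ to the second.
Write $v_1,v_2\colon A^\sharp\to D$ for the two inclusions.
Make $D$ partially resolved by keeping the solutions chosen in the two copies.
There is no conflict: a problem lying in both copies lies in $A$,
and both copies give it the solution chosen in $A$.

We obtain two strict morphisms $v_1,v_2\colon A^\sharp\to D^*$ which agree on $A$.
Because of the edge $e$, the vertices $v_1(\xi)$ and $v_2(\xi)$ have the same value.
So $v_1(b')=v_2(b')$. Calling this condition $c$,
the restrictions of $\varphi$ along the two arrows $(D^*,c)\to(A^\sharp,b')$ coincide.
By naturality of $\sigma$, so do those of $y$.
Regarding $y$ as an element of $A^\sharp(Y+1)$,
this says that $v_1(y)=v_2(y)$ in $D^*(Y+1)$.
By Lemma~\ref{lem:free}.3 the equation already holds in $D(Y+1)$.

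It follows that there is a $\kappa$-small $M\subseteq A^\sharp$ containing $\xi$
such that $y$ is represented by an arrow $[M]\to Y+1$,
and the two induced arrows out of the limit of
\[
v_1(M)\cup v_2(M)\cup\{e\}
\]
are equal.
By Lemma~\ref{lem:free}.2 we may enlarge $M$ so that $q\colon[M]\to[M\cap A']$ is a cover.
A cone over the displayed diagram is a pair of cones over $M$
which agree on $M\cap A$ and at $\xi$, that is, at all vertices of $M\cap A'$.
So its limit is the kernel pair of $q$.
Since $q$ is the coequaliser of its kernel pair,
$y$ comes from an element $t\in A'(Y+1)$.
This element lies over $b'$, because $A'(2)\to A^\sharp(2)$ is injective.
Hence $t\in A'_{b'}(Y)=T(Y)$.

\smallskip
Now $\theta(t)$ and $\sigma$ agree on $\varphi$, so they are equal by Step 1.
\end{proof}

\begin{theor}\label{thm:emb}
Let $\kappa$ be an infinite regular cardinal,
and let $\E$ be a small regular category with $\kappa$-small limits
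and disjoint and stable $\kappa$-small coproducts.
The following are equivalent.
\begin{enumerate}
\item $\E$ is $\kappa$-replete.
\item There are a Grothendieck topos $\F$ satisfying the presentation axiom
and a fully faithful functor $\E\to\F$ which preserves
$\kappa$-small limits, covers, $\kappa$-small coproducts
and all dependent products that exist in $\E$.
\item There is a conservative functor, preserving $\kappa$-small limits and covers,
from $\E$ to an exact category with $\kappa$-small limits and enough projectives.
\end{enumerate}
\end{theor}

\begin{proof}
Clearly 2 implies 3, and 3 implies 1 by Lemma~\ref{lem:dc}.1.
Assume 1.
In view of Proposition~\ref{prop:pax} and Lemma~\ref{lem:exact},
it remains to see that $H$ is fully faithful and preserves dependent products.

Apply Proposition~\ref{prop:key} with $A$ empty, $b=1$ and $Z=1$.
Then $\yo(A,b)$ is terminal, $\Phi=HX$ and $T(Y)=\E(X,Y)$.
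The map $\theta$ is the action of $H$ on arrows, so $H$ is fully faithful.

Suppose that the dependent product $\Pi_fY$ of $Y\to X$ along $f\colon X\to Z$ exists.
Let $(A,b)$ be a stage and $z\in HZ(A,b)$.
The fibre of $H(\Pi_fY)(A,b)$ over $z$ is
\[
\colim_K\ (\E/Z)([K]_b,\Pi_fY)\ \cong\ \colim_K\ (\E/X)([K]_b\times_ZX,Y).
\]
This is the fibre of $T(Y)\to T(X)$ over the projection.
Dependent products of sheaves are computed as for presheaves.
So the fibre of $(\Pi_{Hf}HY)(A,b)$ over $z$
is the fibre of $\Nat(\Phi,HY)\to\Nat(\Phi,HX)$ over the projection.
The comparison map between the two fibres is the restriction of $\theta$.
It is bijective by Proposition~\ref{prop:key}, applied to $Y$ and to $X$.
\end{proof}

\section{Local cartesian closure}\label{sec:lcc}

The cases $\kappa=\omega$ and $\kappa=\omega_1$ of Theorem~\ref{thm:emb} give our main result.

\begin{theor}\label{thm:main}
Let $\E$ be a small $\Pi$-pretopos.
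Then $\E$ has a fully faithful morphism into a Grothendieck topos satisfying the presentation axiom,
and a conservative morphism into a Grothendieck topos which is an ex/lex completion.

If $\E$ has countable coproducts, the following are equivalent.
\begin{enumerate}
\item $\E$ satisfies dependent choice.
\item The two morphisms can be chosen to preserve countable coproducts,
and hence the natural numbers object.
\item $\E$ has a conservative morphism, preserving the natural numbers object,
into a $\Pi$-pretopos with enough projectives.
\end{enumerate}
\end{theor}

\begin{proof}
The first statement is Theorem~\ref{thm:emb} for $\kappa=\omega$, followed by Remark~\ref{rem:slice}.
If 1 holds, then by Lemma~\ref{lem:dc}.3 the same argument applies with $\kappa=\omega_1$, and it gives 2.
Clearly 2 implies 3.
A morphism as in 3 preserves the arrows $\Seq(R)\to X$ and reflects covers,
so 3 implies 1 by Lemma~\ref{lem:dc}.2.
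\end{proof}

To read the theorem logically, recall that a theory in extensional type theory
with dependent products, sums and effective quotients
is presented by a small $\Pi$-pretopos $\T$~\cite{Maietti}.
A \emph{sentence} is a subobject of $1$ in $\T$, and it is \emph{provable} if it is the whole of $1$.
A \emph{model} is a morphism $\T\to\G$,
and a sentence \emph{holds} in the model if it is sent to a terminal object.

\begin{corol}\label{cor:fin}
A sentence of $\T$ is provable if and only if it holds in every model
in a Grothendieck topos which is an ex/lex completion.
\end{corol}

\begin{proof}
By Theorem~\ref{thm:main}, one such model is conservative.
\end{proof}

Consider a sentence that mentions neither natural numbers nor power types.
If it has a proof in intuitionistic higher-order logic with natural numbers and the presentation axiom,
then Corollary~\ref{cor:fin} shows that it has one which uses none of these.
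When natural numbers occur in the sentence, we have the following.

\begin{corol}\label{cor:inf}
Suppose that $\T$ has a natural numbers object, and consider only models that preserve it.
The same sentences hold in all models in each of the following classes of locally small categories:
\begin{enumerate}
\item Grothendieck toposes which are ex/lex completions;
\item $\Pi$-pretoposes with countable coproducts and enough projectives;
\item replete Grothendieck toposes;
\item $\Pi$-pretoposes with countable coproducts satisfying dependent choice.
\end{enumerate}
Moreover, for every model in a category of class 4
there is a model in a topos of class 1 in which exactly the same sentences hold.
\end{corol}

\begin{proof}
By Lemma~\ref{lem:dc}, class 1 is contained in classes 2 and 3,
and these are contained in class 4.
So it is enough to prove the last statement.
Given a model $\T\to\G$ with $\G$ in class 4,
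close its image under finite limits, images, quotients of equivalence relations,
dependent products and countable coproducts.
After $\omega_1$ steps we obtain a small full subcategory $\E$ of $\G$.
It is a $\Pi$-pretopos with countable coproducts,
and it satisfies dependent choice because its structure is that of $\G$.
Compose $\T\to\E$ with the conservative morphism of Theorem~\ref{thm:main}.
\end{proof}

\begin{exmp}
The pro-\'etale topos of a scheme and toposes of fpqc sheaves are replete~\cite{BS}.
So every sentence of dependent type theory, as above, which is proved from the presentation axiom
holds in them, whether or not they satisfy that axiom.
In the other direction, given any replete topos,
there is a Grothendieck topos which is an ex/lex completion
and has exactly the same true sentences of arithmetic in all finite types.
\end{exmp}

The next remark shows that two natural strengthenings of Theorem~\ref{thm:main} fail.

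\begin{rem}\label{rem:sharp}
The morphism into an ex/lex completion cannot in general be full.
The terminal object of an ex/lex completion is projective,
and a fully faithful functor preserving covers reflects projectivity.

Nor can we ask for a projective cover that contains $2$
and is closed under exponentials as well as finite limits.
Suppose that there is one.
Every object $X$ is a coequaliser of a pair $P_1\rightrightarrows P_0$ in the projective cover.
So $2^X$ is the equaliser of $2^{P_0}\rightrightarrows2^{P_1}$,
and it is therefore projective and internally projective.
A conservative morphism reflects internal projectivity.
In a Boolean topos, $X$ is a complemented subobject of $2^X$.
Hence a Boolean topos with a conservative morphism into such a completion
satisfies the internal axiom of choice, and not every Boolean topos does.
\end{rem}

\section{Barr's embedding and Emmenegger's questions}\label{sec:earlier}

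The closest precedent for Theorem~\ref{thm:emb} is Barr's theorem
that a small regular category has a full regular embedding in a presheaf topos~\cite{Barr71,Barr86}.
Makkai proved an infinitary version under $\kappa$-repleteness~\cite{Makkai}.
Related uses of projective pro-objects, together with finite coproducts,
appear in~\cite{BS} and in Lurie's treatment of pretoposes~\cite{Lurie}.
The descent along a kernel pair in Step 2 of Proposition~\ref{prop:key}
is modelled on Barr's proof of fullness.
These constructions give enough projectives, but their sites have in general only weak finite limits.
They do not give the closure properties of Definition~\ref{def:pax},
whose role was isolated in~\cite{Emm}.

Representations that preserve exponentials are known in sheaves on spaces~\cite{Awodey,AB},
with no choice principle asserted for the target.
The embedding of a $\Pi$-pretopos in its own ex/lex completion preserves dependent products~\cite{CR},
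but the only covers it preserves are the split ones.
For the stronger choice principles of Aczel's interpretation,
which are of the kind excluded by Remark~\ref{rem:sharp},
a characterisation in set theory is given in~\cite{RT}.
Under further hypotheses the existence of enough projectives is known to imply choice,
see~\cite{Blass} for set theory and~\cite{Kihara} for a version in atomic toposes.

Resolved diagrams are algebraically injective objects,
and Lemmas~\ref{lem:free} and~\ref{lem:colim} adapt
the treatment of such objects by Nikolaus~\cite{Nikolaus} and Bourke~\cite{Bourke}.
Making the liftings part of the structure is what provides limits in the site.
However, liftings chosen for the \emph{elements} of $A(X)$ would be natural in those elements,
and would split every cover.
The point of our construction is that they are chosen for \emph{vertices},
and that equality of values is witnessed by edges.
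Two vertices with the same value then receive independent liftings,
and only what is definable in $\E$ is invariant.

\begin{rem}
Let $\E$ be any small regular category and let $\kappa=\omega$.
Omit conditions throughout, use the trivial topology,
and take $W=X'$ in Proposition~\ref{prop:key}.
The same proofs give a full regular embedding of $\E$,
preserving the dependent products that exist,
in the topos of presheaves on a small category \emph{with pullbacks and binary products}.
This is a refinement of Barr's theorem in its original setting.
\end{rem}

By Corollary~\ref{cor:inf}, in the presence of countable coproducts
no sentence distinguishes completions of categories with weak finite limits from ex/lex completions.
They do differ in properties which assert the existence of objects.
The two questions in the final section of~\cite{Emm} concern properties of this kind.

The first is whether the fullness condition of~\cite{EP},
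which implies local cartesian closure, is strictly stronger than it.
For an arbitrary category $\C$ with weak finite limits,
that condition takes the form of the existence of dependent full diagrams,
and it implies the existence of \emph{full diagrams}~\cite[Sections 2 and 3]{EmmF}.
We only need the following consequence of the definition.
A full diagram from $X$ to $Y$ yields an object $U$ of $\C$
and a subobject $R$ of $U\times X\times Y$ in the exact completion
which is \emph{total}, that is, covers $U\times X$.
It has the property that, for every $U'$ in $\C$ and every total $S\subseteq U'\times X\times Y$,
there is $h\colon U'\to U$ with $h^*R\le S$.

Lubarsky separated exponentiation from fullness in set theory,
using Kripke models whose objects eventually settle down~\cite{Lubarsky}.
The same idea gives an example with enough projectives.

\begin{prop}\label{prop:full}
There is a category with weak finite limits and without full diagrams
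whose exact completion is a $\Pi$-pretopos with a natural numbers object.
\end{prop}

\begin{proof}
Let $Q$ be the poset with elements $w_n,u_n,v_n$ for $n<\omega$,
where $w_n\le w_m,u_m,v_m$ for $n\le m$, and $u_n,v_n<u_m,v_m$ for $n<m$.
Put $Q_n=\{u_m,v_m\mid m\ge n\}$.
Say that a functor $Q\to\mathsf{Set}$ is \emph{$n$-stable}
if it inverts the arrows within $Q_n$ and those within $\{w_m\mid m\ge n\}$.
The functors that are $n$-stable for some $n$ form a full subcategory $\G$ of $\mathsf{Set}^Q$.
It is closed under finite limits and colimits and contains the constant functors.
So it is a pretopos with a natural numbers object.

Let $r\colon Q\to\{0<1\}$ send the $w_m$ to $0$ and all other elements to $1$.
Both fibres of $r$ are directed.
Taking colimits over them shows that an $n$-stable functor is,
on the upset ${\uparrow}w_n$, the pullback along $r$ of a functor on $\{0<1\}$.
For $p\ge w_n$ the map $r\colon{\uparrow}p\to{\uparrow}r(p)$ is surjective on arrows
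and has connected fibres, so pullback along it is fully faithful.
The value at $p$ of a dependent product is computed from natural transformations on ${\uparrow}p$.
It follows that dependent products of $n$-stable functors are, on ${\uparrow}w_n$,
again pulled back along $r$.
So they are $n$-stable, and $\G$ is a $\Pi$-pretopos.

An $n$-stable functor is covered by a coproduct of representables $Q(p,-)$
with $p$ of index at most $n$.
Such coproducts are $(n+1)$-stable and projective.
As $n$ varies they form a projective cover $\C$, so $\G$ is the exact completion of $\C$.

Let $X=Q(u_0,-)$ and $Y=1+1$; both are in $\C$, since $1=Q(w_0,-)$.
Suppose that there is a full diagram from $X$ to $Y$, with $U$ and $R$ as above.
Choose $n\ge1$ such that $U$ and $R$ are $n$-stable, and let $U'=Q(w_n,-)$.
Then $U'\times X$ is the subobject of $1$ given by the upset $Q_n$.
Define a total $S$ by $S(u_n)=\{0\}$, $S(v_n)=\{1\}$ and $S(p)=\{0,1\}$ for $p\in Q_{n+1}$.
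For any $h\colon U'\to U$, the functor $h^*R$ is $n$-stable and total.
So its values at $u_n$, $u_{n+1}$ and $v_n$ are the same non-empty subset of $\{0,1\}$.
Thus $h^*R\le S$ is impossible.
\end{proof}

The second question concerns the category of types of~\cite{EP}.
Its arrows are functions, compared by pointwise propositional equality,
and statements about it are read in Martin-L\"of type theory.
By~\cite[Remark 4.15]{Emm}, its splitting of idempotents has pullbacks
if and only if the following holds.
\begin{itemize}
\item[$(*)$] Every weak pullback $V$, with projections $p_1$ and $p_2$,
has an idempotent $i$ such that $p_1i=p_1$, $p_2i=p_2$,
and $ih=ik$ whenever $p_1h=p_1k$ and $p_2h=p_2k$.
\end{itemize}
It is asked in~\cite{Emm} whether $(*)$ is strictly weaker than uniqueness of identity proofs.
It is not.

\begin{prop}
In Martin-L\"of type theory, $(*)$ holds if and only if
every object of the category of types has unique identity proofs.
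\end{prop}

\begin{proof}
If identity proofs are unique, the category has pullbacks.
A weak pullback then retracts onto the pullback, and this gives $i$.

Conversely, assume $(*)$, and let $X$ be a type and $x,y:X$.
The identity type $V=\mathrm{Id}_X(x,y)$ is a weak pullback of $x,y\colon1\to X$.
Any two elements of $V$ have equal projections to $1$,
so $i$ takes equal values on them.
Hence, for all $x$ and $y$, the type $\mathrm{Id}_X(x,y)$ has a weakly constant endomap.
By Hedberg's argument~\cite{Hedberg}, in the form given in~\cite[Section 3]{KECA},
this implies that $X$ has unique identity proofs.
\end{proof}

\section{Conclusions}\label{sec:concl}

The presentation axiom has long been known to imply dependent choice.
For $\Pi$-pretoposes with countable coproducts, Theorem~\ref{thm:main} is a converse at the level of sentences.
Whatever is proved from projective covers about objects built
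by dependent products, sums, quotients and natural numbers
already follows from dependent choice.
In particular, the closure of projectives under pullbacks,
which is needed in the proof of Carboni and Rosolini,
can always be arranged by embedding such a category in a larger one.

Three matters are not settled here.
First, Corollary~\ref{cor:fin} is a conservativity theorem for finitary theories,
but Corollary~\ref{cor:inf} refers to categories with countable coproducts.
We do not know whether every small $\Pi$-pretopos with a natural numbers object and dependent choice
has a conservative morphism, preserving that object, into an ex/lex completion.
Secondly, we make no claim that the embeddings preserve W-types or power objects.
Finally, Remark~\ref{rem:sharp} shows that completions of locally cartesian closed categories
satisfy further choice principles,
and it would be interesting to have an embedding theorem that identifies them all.

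\end{document}
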